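\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
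\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Thetahat}{\widehat{\Theta}}
\newcommand{\intSone}{\int_{0}^{2\pi}\mathrm{d}\theta\,}
\newcommand{\bq}{/\!\!/}
\allowdisplaybreaks

\begin{document}

\title[Explicit geometric string structures]{Explicit geometric string structures:\\ homogeneous spaces, biquotients and an obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for a trivialisation with connection of the rigid Chern--Simons bundle 2-gerbe of Roberts and Vozzo.
The input is finite-dimensional: a principal bundle with compact structure group, and an equivariant map from it to a compact Lie group, subject to one linear condition on invariant bilinear forms.
We prove that the formula yields \emph{every} geometric string structure on every closed simply-connected homogeneous space, on every biquotient of a simply-connected compact group by a connected group acting freely, and on every manifold of dimension at most 15.
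On an arbitrary compact manifold it yields a tensor power of each string structure.
Passing to a power cannot be avoided: we construct a closed 63-connected manifold whose string structure does not arise from any such Lie-theoretic data.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The aim of this paper is to write down geometric string structures, and to find out how far compact Lie groups suffice for doing so.

A geometric string structure on a principal bundle $Q$ with connection is a trivialisation, with connection, of its Chern--Simons bundle 2-gerbe \cite{CJMSW,Wal}.
Equivalently, it is a lift of $Q$ to the string 2-group carrying an adjusted and adapted connection \cite{Tellez,Wal26}.
One exists exactly when $\frac12p_1(Q)$ vanishes, but the proof of this gives no formula, and few examples have been written down.
Roberts treated string bundles on spheres in \cite{Roberts}, and Rist, Saemann and Wolf gave full connection data on $S^4$ in \cite{RSW}.
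Roberts and Vozzo introduced rigid bundle 2-gerbes in \cite{RV} to make such calculations practical.
They announce there a sequel, which we have not seen, treating infinite families of reductive homogeneous spaces.

We solve the problem for all closed simply-connected homogeneous spaces at once, as a special case of a more general construction.
A \emph{presentation} of a $G$-bundle $Q$ (Definition~\ref{def:presentation}) exhibits $Q$ as associated to a bundle $P$ with compact connected structure group $H$, and supplies an isomorphism between two further bundles associated to $P$.
The three invariant forms induced on the Lie algebra of $H$ are required to cancel.
From this we build a rigid trivialisation, in which every bundle, map and differential form is given by a global formula (Theorem~\ref{thm:formula}).
We then determine the reach of the formula in four results.
\begin{enumerate}
\item On a simply-connected homogeneous space or a biquotient $K\bq H$, with $K$ simply-connected and $H$ connected and acting freely, it gives all geometric string structures (Theorem~\ref{thm:biquotient}).
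Nothing is assumed about Dynkin indices, or about the centre or fundamental group of $H$.
\item It gives all geometric string structures on manifolds of dimension at most 15 (Proposition~\ref{prop:E8}).
\item On any compact manifold it gives a tensor power of every string structure (Proposition~\ref{prop:power}).
\item There is a closed string manifold whose frame bundle has no presentation, whatever compact groups are allowed (Theorem~\ref{thm:nogo}).
\end{enumerate}

Several ingredients are borrowed.
The differential forms in Section~\ref{sec:gauged} are those of the gauged Wess--Zumino term \cite{Witten92}, and the link between gauging and the descent of gerbes is due to Gaw\k{e}dzki, Suszek and Waldorf \cite{GSW}.
What we add there is a model in which descent is strictly compatible with the action of the string 2-group.
Result (2) is a short consequence of the formula and of Witten's use of $E_8$ as an approximation to $K(\ZZ,3)$ \cite{Witten86}.
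The topology of biquotients that we need goes back to \cite{Eschenburg,Singhof}.

We also say what is not done here.
We do not treat disconnected isotropy groups, and we do not find the least dimension in which presentations can fail to exist.
Nor do our results bear on the deeper question that motivates part of the subject, the relation between Ricci curvature and the Witten genus \cite{Stolz,Redden}.

\smallskip
\noindent\textbf{Outline of paper.}\quad
Section~\ref{sec:background} recalls what we need from \cite{RV}.
Section~\ref{sec:gauged} descends the basic gerbe along an anomaly-free action.
Section~\ref{sec:explicit} contains the formula and results (1)--(3).
Section~\ref{sec:nogo} proves (4), and uses only Definition~\ref{def:presentation}.
The forms are collected in Appendix~\ref{app:table}.

\smallskip
\noindent\textbf{Convention.}\quad
Base manifolds and compact Lie groups are finite-dimensional, while surjective submersions may have Fr\'echet total spaces.
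Connections on $U(1)$-bundles are real 1-forms on the total space.
Pullbacks are indicated by arguments, so that $\alpha(pq,r)$ means the pullback of $\alpha$ along $(p,q,r)\mapsto(pq,r)$.
A homomorphism and its derivative have the same name.


\section{Background on string structures}\label{sec:background}

\subsection{The basic gerbe as a 2-group}

On a compact simple Lie algebra, $\langle-,-\rangle$ denotes the basic inner product divided by $4\pi$.
On $\mathfrak{so}(n)$, $n\geq5$, it is $-\tr(XY)/8\pi$.

\begin{definition}
A \emph{level} $\kappa$ on a compact simply-connected Lie group $L$ is an integer linear combination of the forms $\langle-,-\rangle$ of its simple factors.
The coefficients may have either sign, or vanish.
\end{definition}

The Chern--Weil homomorphism identifies levels with $H^4(BL,\ZZ)$.
When a level has been fixed we write it simply as $\langle-,-\rangle$.

Let $PL$ be the group of smooth paths $p\colon[0,2\pi]\to L$ with $p(0)=1$, and put $\bar p=p(2\pi)$.
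Let $PL^{[2]}$ be the group of pairs of paths with a common endpoint.
Write $\Theta$ and $\Thetahat$ for the left and right Maurer--Cartan forms, and $\partial=\partial/\partial\theta$.
Define
\begin{align*}
B_p&=\intSone\langle\Theta_p,\partial\Theta_p\rangle,
&\alpha(p,q)&=2\intSone\langle\Theta_p,\partial q\,q^{-1}\rangle,\\
\omega_g&=\tfrac16\langle\Theta_g,[\Theta_g,\Theta_g]\rangle,
&\varpi(g,h)&=\langle\Theta_g,\Thetahat_h\rangle .
\end{align*}

\begin{proposition}[{\cite{BSCS}, \cite[\S1.2, \S3]{RV}}]\label{prop:basic}
There is a $U(1)$-bundle $E_L\to PL^{[2]}$ with connection $\nabla$ that is the space of arrows of a strict Lie 2-group.
That is, writing $x\colon p\to p'$ for a point over $(p,p')$, there is a bundle gerbe multiplication $\circ$ with units $1_p$, and a group structure $\cdot$ covering that of $PL^{[2]}$.
Both are $U(1)$-bilinear, and
\begin{equation}\label{eq:interchange}
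(x'\circ x)\cdot(y'\circ y)=(x'\cdot y')\circ(x\cdot y),\qquad 1_p\cdot1_q=1_{pq}.
\end{equation}
For $x\colon p\to p'$, $x'\colon p'\to p''$ and $y\colon q\to q'$ we have
\begin{align}
\nabla(x'\circ x)&=\nabla x+\nabla x',\qquad d\nabla x=B_{p'}-B_p,\qquad dB_p=\omega_{\bar p},\label{eq:vertical}\\
\nabla(x\cdot y)&=\nabla x+\nabla y-\alpha(p',q')+\alpha(p,q),\label{eq:horizontal}\\
B_{pq}&=B_p+B_q-d\alpha(p,q)-\varpi(\bar p,\bar q),\label{eq:B}\\
\alpha(pq,s)+\alpha(p,q)&=\alpha(p,qs)+\alpha(q,s).\label{eq:cocycle}
\end{align}
\end{proposition}

The cited statements concern simple $L$ at level one, where $E_L=PL\ltimes\widehat{\Omega L}$ is the basic gerbe.
In general one takes the exterior tensor product of the appropriate powers, since all the formulas are linear in the level.
As the level varies, the Dixmier--Douady class of $E_L$ runs over $H^3(L,\ZZ)$.
If $L=G\times K$, then $E_G$ and $E_K$ are commuting subgroups of $E_L$.

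For Lie algebra valued 1-forms $A,\zeta$ and a group valued function $g$, put
\begin{align*}
A^g&=\Ad_{g^{-1}}(A+\Thetahat_g),\\
CS(A)&=\langle A,F_A\rangle-\tfrac16\langle A,[A,A]\rangle,\\
T(A,\zeta)&=\langle\zeta,F_A+F_{A+\zeta}\rangle-\tfrac16\langle\zeta,[\zeta,\zeta]\rangle .
\end{align*}
We will use three standard identities.
The first two are in \cite[\S3.3]{RV}, and the third follows by expanding the left side.
\begin{align}
\varpi(g,h)&=\langle A^g,\Thetahat_h\rangle-\langle A,\Thetahat_{gh}\rangle+\langle A,\Thetahat_g\rangle,\label{eq:varpi}\\
CS(A)-CS(A^g)&=\omega_g-d\langle A,\Thetahat_g\rangle,\label{eq:CSgauge}\\
CS(A+\zeta)&=CS(A)+T(A,\zeta)+d\langle\zeta,A\rangle.\label{eq:CSshift}
\end{align}

\subsection{Rigid trivialisations}

Fix a compact, simple, simply-connected group $G$ at level one, and a principal $G$-bundle $\pi\colon Q\to X$ with connection $A$.
Let $c(Q)\in H^4(X,\ZZ)$ be the class given by the level.
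For $G=\Spin(n)$ it is $\pm\frac12p_1$.
Vector bundles of rank less than 5 are stabilised to have rank 5.

The rigid Chern--Simons bundle 2-gerbe $CS(Q)$ of \cite[\S3]{RV} is built on the semisimplicial cover $Q\times PG^\bullet\to Q\times G^\bullet$ from the bundle $E_G$.
Its connective structure consists of $\nabla$, the 1-form $\alpha$, the curving
\[
\beta_A=B_q-\langle A,\Thetahat_{\bar q}\rangle\in\Omega^2(Q\times PG),
\]
and the 2-curving $-CS(A)$.

\begin{definition}\label{def:rigid}
A \emph{rigid string structure} on $(Q,A)$ consists of
a surjective submersion $Z\to Q$ with a right $PG$-action covering the $G$-action,
a bundle gerbe $(\cF,Z)$ on $Q$ with connection $\nabla_\cF$ and curving $b$,
a 1-form $a$ on $Z\times PG$,
and a $U(1)$-bilinear right action of the group $E_G$ on $\cF$ covering that of $PG^{[2]}$ on $Z^{[2]}$.
Writing $\star$ for the multiplication of $\cF$, we require, for $x\colon z\to z'$ in $\cF$ and $y\colon q\to q'$ in $E_G$:
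\begin{enumerate}[(S1)]
\item $(x'\cdot y')\star(x\cdot y)=(x'\star x)\cdot(y'\circ y)$ whenever the right side is defined;
\item $\nabla_\cF(x\cdot y)=\nabla_\cF x+\nabla y-a(z',q')+a(z,q)$;
\item $b(zq)-b(z)=\beta_A-da(z,q)$;
\item $a(zq_1,q_2)-a(z,q_1q_2)+a(z,q_1)=\alpha(q_1,q_2)$.
\end{enumerate}
\end{definition}

Conditions (S1)--(S3) say that we have a trivialisation with connective structure, in the sense of \cite[\S2.2, \S2.4]{RV}, of $CS(Q)$ pulled back to the cover $Z\times PG^\bullet$.
In the language of \cite{Wal}, the action is a morphism of bundle gerbes over $Q\times G$, on which $a$ is a compatible connection.
It is associative on the nose, and by (S4) this associativity respects the connections.
So a rigid string structure is a geometric string structure, up to the dualisation convention explained in \cite[Appendix A.4]{RV}.
Its \emph{3-form} $R\in\Omega^3(X)$ is determined by
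\[
\pi^*R=-CS(A)-db,
\]
and satisfies $dR=-\langle F_A,F_A\rangle$.

We need two facts from \cite[\S\S2--4]{Wal}, valid when $c(Q)=0$.
Tensoring with gerbes pulled back from $X$ makes the set of isomorphism classes of string structures a torsor for $H^3(X,\ZZ)$.
Likewise, the geometric string structures on $(Q,A)$ form a torsor for the group of gerbes with connection and curving on $X$.
Hence two geometric string structures on $(Q,A)$ with the same underlying string structure differ, up to isomorphism, by adding to $b$ a 2-form on $X$.

\begin{lemma}\label{lemma:change}
Given a rigid string structure on $(Q,A)$ and another connection $A+\zeta$, replacing $b$ by $b-\langle\zeta,A\rangle$ gives a rigid string structure on $(Q,A+\zeta)$, with 3-form $R-T(A,\zeta)$.
\end{lemma}

\begin{proof}
Only (S3) involves the connection.
Under the action of $g$ the form $\langle\zeta,A\rangle$ increases by $\langle\zeta,\Thetahat_g\rangle$, which is $\beta_A-\beta_{A+\zeta}$.
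The 3-form is read off from \eqref{eq:CSshift}.
\end{proof}


\section{Gauged gerbes}\label{sec:gauged}

In this section $L$ is a compact simply-connected group with a level $\kappa$, and $H$ is a compact connected group.
We fix homomorphisms $l,r\colon H\to L$ that are \emph{anomaly-free}, meaning that
\[
l^*\kappa=r^*\kappa
\]
as bilinear forms on $\fh$.
For $u\in PH$ we abbreviate $l\circ u$ and $r\circ u$ to $lu$ and $ru$.
Then
\begin{equation}\label{eq:free}
B_{lu}=B_{ru},\qquad \alpha(lu,lv)=\alpha(ru,rv).
\end{equation}

\subsection{Cancelling the anomaly}

The hypothesis concerns only Lie algebras.
Nevertheless it has a strict global consequence, even when $\Omega H$ is disconnected.

\begin{lemma}\label{lemma:sigma}
There is an isomorphism $\sigma\colon l^*E_L\to r^*E_L$ of $U(1)$-bundles on $PH^{[2]}$ that preserves the connections and both products.
Multiplying $\sigma$ over $(u,u\gamma)$ by $\chi([\gamma])$, for any $\chi\in\Hom(\pi_1H,U(1))$, gives another such isomorphism.
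\end{lemma}

\begin{proof}
Let $J\to PH^{[2]}$ be the bundle of fibrewise isomorphisms from $l^*E_L$ to $r^*E_L$.
It inherits two products satisfying \eqref{eq:interchange}, and a connection.
By \eqref{eq:vertical}, \eqref{eq:horizontal} and \eqref{eq:free}, the connection is flat, both products are parallel, and $u\mapsto1_u$ is horizontal.
We must find a horizontal section respecting both products.

Let $J_0$ be the restriction of $J$ to $\Omega H=\{(1,\gamma)\}$.
Since $\pi_2H=0$, each component of $\Omega H$ is simply-connected.
So each horizontal leaf of $J_0$ is a section over one component.
The leaves therefore form a central extension
\[
U(1)\longrightarrow\Pi\longrightarrow\pi_1H .
\]
If $u_t$ is a path in $PH$ from $1$ to $u$ and $n\in J_0$, then $1_{u_t}\cdot n\cdot1_{u_t}^{-1}$ is a horizontal path in $J_0$.
Thus conjugation by $1_u$ maps every leaf to itself.

Now let $m\in J_0$ lie over $\gamma$, and put $n'=1_\gamma\cdot n\cdot1_\gamma^{-1}$.
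By \eqref{eq:interchange},
\[
m\cdot n=(1_\gamma\cdot n)\circ m=(n'\cdot1_\gamma)\circ m=n'\cdot m .
\]
As $n$ and $n'$ lie on the same leaf, $\Pi$ is abelian.
The group $U(1)$ is divisible, so the extension splits.
A splitting is a horizontal section $s\colon\Omega H\to J_0$ that is a homomorphism.
It is equivariant for conjugation by $PH$, because conjugation preserves leaves.

Set $\sigma(u,u\gamma)=1_u\cdot s(\gamma)$.
This section is horizontal.
It respects the two products because
\begin{align*}
1_u\cdot s(\gamma)\cdot1_v\cdot s(\eta)&=1_{uv}\cdot s(v^{-1}\gamma v\,\eta),\\
(1_{u\gamma}\cdot s(\eta))\circ(1_u\cdot s(\gamma))&=1_u\cdot s(\gamma)\cdot s(\eta).
\end{align*}
Multiplying by $\chi$ amounts to changing the splitting.
\end{proof}

\begin{remark}\label{rem:sigma}
Write $\widehat{\Omega L}$ as a quotient of $P\Omega L\ltimes U(1)$, as in \cite[\S1.2]{RV}.
The connection is given there by an integral that involves only the level.
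So over the identity component of $\Omega H$ we have
\[
\sigma[\,l\circ c,z\,]=[\,r\circ c,z\,],\qquad c\in P\Omega H,\ z\in U(1).
\]
If $H$ is simply-connected, this determines $\sigma$.
In general one must also choose finitely many phases, one for each cyclic factor of $\pi_1H$.
\end{remark}

\subsection{Descent}

Fix $\sigma$ as in Lemma~\ref{lemma:sigma}.
Let $N\to Y$ be a principal $H$-bundle with connection $\cA$, and let $f\colon N\to L$ be a smooth map with
\[
f(nh)=l(h)^{-1}f(n)\,r(h).
\]
Put $\cA_l=l(\cA)$, $\cA_r=r(\cA)$ and $D=\cA_l^{\,f}-\cA_r$.
Thus $D$ is the covariant derivative of $f$.

\begin{construction}\label{constr:gauged}
Let
\[
Z=\{(n,p)\in N\times PL\mid \bar p=f(n)\}\longrightarrow Y .
\]
A point of $Z^{[2]}$ is a pair $z=(n,p)$, $z'=(nh,p')$.
If $u\in PH$ ends at $h$, then the paths $p\,ru$ and $lu\,p'$ have the same endpoint.
Define $\cF_{(z,z')}$ to be the set of equivalence classes of pairs
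\[
(u,x),\qquad \bar u=h,\quad x\colon p\,ru\to lu\,p' \ \text{ in } E_L.
\]
Here $(u,x)\sim(\tilde u,\tilde x)$ if, for one and hence every $\xi\colon lu\to l\tilde u$ in $l^*E_L$,
\begin{equation}\label{eq:relation}
\tilde x\circ(1_p\cdot\sigma\xi)=(\xi\cdot1_{p'})\circ x .
\end{equation}
The multiplication, connection and curving are
\begin{align}
[v,y]\star[u,x]&=[\,uv,\ (1_{lu}\cdot y)\circ(x\cdot1_{rv})\,],\label{eq:star}\\
\nabla_\cF[u,x]&=\nabla x+\alpha(lu,p')-\alpha(p,ru),\label{eq:nablaF}\\
b&=B_p-\langle\cA_l,\Thetahat_f\rangle+\langle D,\cA_r\rangle.\label{eq:b}
\end{align}
We call $(\cF,Z)$ a \emph{gauged gerbe} on $Y$.
\end{construction}

\begin{proposition}\label{prop:gauged}
Construction~\ref{constr:gauged} defines a bundle gerbe with connection and curving on $Y$.
Its 3-curvature is $-T(\cA_r,D)$.
\end{proposition}

\begin{proof}
\begin{enumerate}[wide]
\item \emph{The bundle and its connection.}
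As $\sigma$ preserves $\circ$, the relation \eqref{eq:relation} is a descent datum along the surjective submersion $Z^{[2]}\times_HPH\to Z^{[2]}$.
So $\cF$ is a smooth $U(1)$-bundle.
Apply $\nabla$ to \eqref{eq:relation}, using \eqref{eq:horizontal} and $\nabla\sigma\xi=\nabla\xi$.
We get
\[
\nabla\tilde x-\alpha(p,r\tilde u)+\alpha(p,ru)=\nabla x-\alpha(l\tilde u,p')+\alpha(lu,p').
\]
This says that \eqref{eq:nablaF} descends to $\cF$.

\item \emph{The multiplication.}
Let $y\colon p'\,rv\to lv\,p''$.
Suppose that $(u,x)\sim(\tilde u,\tilde x)$ via $\xi$, and $(v,y)\sim(\tilde v,\tilde y)$ via $\eta$.
Since $\sigma(\xi\cdot\eta)=\sigma\xi\cdot\sigma\eta$, equations \eqref{eq:interchange} and \eqref{eq:relation} give
\begin{align*}
(1_{l\tilde u}\cdot\tilde y)\circ(\tilde x\cdot1_{r\tilde v})\circ(1_p\cdot\sigma(\xi\cdot\eta))
&=(1_{l\tilde u}\cdot\tilde y)\circ(\xi\cdot1_{p'}\cdot\sigma\eta)\circ(x\cdot1_{rv})\\
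&=(\xi\cdot\eta\cdot1_{p''})\circ(1_{lu}\cdot y)\circ(x\cdot1_{rv}).
\end{align*}
So $\star$ is well defined.
It is associative by \eqref{eq:interchange}.

\item \emph{Compatibility of the connection.}
By \eqref{eq:horizontal}, the value of $\nabla_\cF$ on the product \eqref{eq:star} is $\nabla x+\nabla y$ plus the sum of the following three left-hand sides.
We evaluate each by \eqref{eq:cocycle}:
\begin{align*}
\alpha(lu\,lv,p'')-\alpha(lu,lv\,p'')&=\alpha(lv,p'')-\alpha(lu,lv),\\
\alpha(p\,ru,rv)-\alpha(p,ru\,rv)&=\alpha(ru,rv)-\alpha(p,ru),\\
\alpha(lu,p'\,rv)-\alpha(lu\,p',rv)&=\alpha(lu,p')-\alpha(p',rv).
\end{align*}
By \eqref{eq:free} the total is $\nabla_\cF[u,x]+\nabla_\cF[v,y]$.

\item \emph{The curving.}
Let primes denote values at $nh$, so that $l(h)f'=f\,r(h)$ and $\cA'=\cA^h$.
From \eqref{eq:vertical}, \eqref{eq:B} and \eqref{eq:free},
\[
d\nabla_\cF=B_{p'}-B_p+\varpi(f,r(h))-\varpi(l(h),f').
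\]
Expand both $\varpi$ terms by \eqref{eq:varpi} with $A=\cA_l$.
The terms containing $l(h)f'=f\,r(h)$ cancel.
Since $\langle\cA_l,\Thetahat_{l(h)}\rangle=\langle\cA_r,\Thetahat_{r(h)}\rangle$, we are left with
\[
\varpi(f,r(h))-\varpi(l(h),f')=\langle\cA_l,\Thetahat_f\rangle-\langle\cA_l',\Thetahat_{f'}\rangle+\langle D,\Thetahat_{r(h)}\rangle .
\]
Also $D'=\Ad_{r(h)^{-1}}D$, so the last term equals $\langle D',\cA_r'\rangle-\langle D,\cA_r\rangle$.
Hence $d\nabla_\cF=b(z')-b(z)$.

\item \emph{The 3-curvature.}
By \eqref{eq:CSgauge},
\[
db=CS(\cA_l)-CS(\cA_r+D)+d\langle D,\cA_r\rangle .
\]
We have $CS(\cA_l)=CS(\cA_r)$, so \eqref{eq:CSshift} gives $db=-T(\cA_r,D)$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}\label{ex:gauged}
We record two cases for later use.
\begin{enumerate}
\item Taking $u=1$ defines a morphism from $f^*E_L$ to the pullback of $\cF$ along $N\to Y$.
So these two gerbes on $N$ have the same Dixmier--Douady class.
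\item If $L$ is trivial, then $\sigma$ is a character $\chi$ of $\pi_1H$.
In this case $\cF$ is the lifting bundle gerbe of $N$ for the flat central extension $(PH\times U(1))/\Omega H$ of $H$.
Up to sign, its class is pulled back from the Bockstein of $\chi\in H^2(BH,U(1))$.
Since $H^3(BH,\RR)=0$, every class in $H^3(BH,\ZZ)$ is such a Bockstein.
\end{enumerate}
\end{example}


\section{Explicit string structures}\label{sec:explicit}

\subsection{Presentations}

We return to the $G$-bundle $Q\to X$, and write $\kappa_G$ for the level of $G$.

\begin{definition}\label{def:presentation}
A \emph{presentation} of $Q$ consists of
\begin{enumerate}
\item a compact connected group $H$, a principal $H$-bundle $P\to X$, a homomorphism $\varphi\colon H\to G$ and an isomorphism $Q\simeq P\times_HG$;
\item a compact simply-connected group $K$ with a level $\kappa$, and homomorphisms $\lambda,\rho\colon H\to K$ such that
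\begin{equation}\label{eq:anomaly}
\varphi^*\kappa_G=\rho^*\kappa-\lambda^*\kappa;
\end{equation}
\item a smooth map $j\colon P\to K$ with $j(wh)=\lambda(h)^{-1}j(w)\rho(h)$.
\end{enumerate}
\end{definition}

Given a presentation, apply Construction~\ref{constr:gauged} to
\[
L=G\times K,\qquad l=(\varphi,\lambda),\qquad r=(1,\rho),\qquad N=P\times G,\qquad f(w,g)=(g,j(w)).
\]
The level on $L$ is $\kappa_G\oplus\kappa$, so that $l,r$ are anomaly-free by \eqref{eq:anomaly}.
The group $H$ acts on $N$ by $(w,g)h=(wh,\varphi(h)^{-1}g)$, with quotient $Q$.
Choose a connection $\cA$ on $P$.
It induces a connection $A$ on $Q$, and the two components of $D$ are $A$ and
\[
D_j=\lambda(\cA)^{\,j}-\rho(\cA).
\]

\begin{theorem}\label{thm:formula}
The gauged gerbe $(\cF,Z,\nabla_\cF,b)$ of a presentation is a rigid string structure on $(Q,A)$, with
\[
(w,g,p)\,q=(w,g\bar q,pq),\qquad [u,x]\cdot y=[u,x\cdot y],\qquad a=\alpha(p,q),
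\]
for $q\in PG\subset PL$ and $y\in E_G\subset E_L$.
Its 3-form is
\begin{equation}\label{eq:R}
R=\big\langle D_j,\ \rho(F_\cA)+\Ad_{j^{-1}}\lambda(F_\cA)\big\rangle-\tfrac16\langle D_j,[D_j,D_j]\rangle,
\end{equation}
where the pairing is $\kappa$.
\end{theorem}

\begin{proof}
The key point is that $r$ takes values in $K$.
So the paths $ru$ commute with $PG$, and the arrows $\sigma\xi$ and $1_{rv}$ commute with $E_G$.

For $x\colon p\,ru\to lu\,p'$ and $y\colon q\to q'$, the product $x\cdot y$ is therefore an arrow $pq\,ru\to lu\,p'q'$, as it should be.
If \eqref{eq:relation} holds, then
\[
(\tilde x\cdot y)\circ(1_{pq}\cdot\sigma\xi)=\big(\tilde x\circ(1_p\cdot\sigma\xi)\big)\cdot y=(\xi\cdot1_{p'q'})\circ(x\cdot y).
\]
So the action is well defined, and it is associative because $E_L$ is a group.
Condition (S1) is the identity
\[
(1_{lu}\cdot x'\cdot y')\circ(x\cdot y\cdot1_{rv})=\big((1_{lu}\cdot x')\circ(x\cdot1_{rv})\big)\cdot(y'\circ y),
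\]
which follows from \eqref{eq:interchange} after moving $1_{rv}$ past $y$.

For (S2), equations \eqref{eq:horizontal} and \eqref{eq:nablaF} give
\[
\nabla_\cF[u,x\cdot y]=\nabla x+\nabla y-\alpha(lu\,p',q')+\alpha(p\,ru,q)+\alpha(lu,p'q')-\alpha(pq,ru).
\]
The form $\alpha$ is the sum of a $G$-part and a $K$-part, so $\alpha(p\,ru,q)=\alpha(p,q)$ and $\alpha(pq,ru)=\alpha(p,ru)$.
By \eqref{eq:cocycle} the other two $\alpha$ terms add up to $\alpha(lu,p')-\alpha(p',q')$.
The right side is thus $\nabla_\cF[u,x]+\nabla y-\alpha(p',q')+\alpha(p,q)$.

For (S3), note that $\langle D,\cA_r\rangle$ involves only $K$ and is unchanged by the action.
By \eqref{eq:B} and \eqref{eq:varpi},
\begin{align*}
b(zq)-b(z)&=B_q-d\alpha(p,q)-\varpi(f,\bar q)-\langle\cA_l,\Thetahat_{f\bar q}\rangle+\langle\cA_l,\Thetahat_f\rangle\\
&=B_q-\langle\cA_l^{\,f},\Thetahat_{\bar q}\rangle-d\alpha(p,q).
\end{align*}
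This is $\beta_A-da$, since the $G$-component of $\cA_l^{\,f}$ is $A$.
Condition (S4) is \eqref{eq:cocycle}.

Finally, Proposition~\ref{prop:gauged} gives $db=-CS(A)-T(\rho(\cA),D_j)$.
So $R=T(\rho(\cA),D_j)$, which is \eqref{eq:R}.
\end{proof}

\begin{definition}
A geometric string structure on $Q$ is \emph{presented} if it is isomorphic to one obtained from Theorem~\ref{thm:formula} by changing the connection as in Lemma~\ref{lemma:change} and adding to $b$ a 2-form on $X$.
\end{definition}

\begin{lemma}\label{lemma:all}
Suppose that $Q$ has a presentation, and that $H^3(X,\ZZ)$ is generated by the classes of gauged gerbes on $X$.
Then every geometric string structure on $Q$, for every connection, is presented.
\end{lemma}

\begin{proof}
Let $\cF_1$ be a gauged gerbe on $X$, built from $(H_1,N_1,L_1,l_1,r_1,f_1)$.
Replace $H$, $P$, $K$ and $j$ by $H\times H_1$, $P\times_XN_1$, $K\times L_1$ and $(j,f_1)$, and use the product of the two isomorphisms $\sigma$.
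This is again a presentation, and its gerbe is $\cF\otimes\pi^*\cF_1$, with $E_G$ acting on the first factor.
The dual of $\cF_1$ is the gauged gerbe at the opposite level.
So Theorem~\ref{thm:formula} produces a whole orbit of $H^3(X,\ZZ)$, that is, every string structure.
The claim follows from Lemma~\ref{lemma:change} and the remarks preceding it.
\end{proof}

\subsection{Homogeneous spaces and biquotients}

Let $K$ be compact and simply-connected, and let $H$ be compact and connected.
Let $\lambda,\rho\colon H\to K$ be homomorphisms for which the action $k\mapsto\lambda(h)^{-1}k\rho(h)$ is free.
The quotient is the biquotient $K\bq H$.
Every closed simply-connected homogeneous manifold is of this form with $\lambda$ trivial \cite{Montgomery}.

Call a real vector bundle $V$ on $K\bq H$ \emph{stably associated} if
\begin{equation}\label{eq:stable}
V\oplus(K\times_HW_-)\simeq K\times_HW_+
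\end{equation}
for orthogonal representations $w_\pm\colon H\to SO(W_\pm)$.
Trivialising $TK$ by left translation shows that the tangent bundle is stably associated, with $w_+=\Ad_K\circ\rho$ and $w_-=\Ad_H$.

\begin{theorem}\label{thm:biquotient}
Let $X=K\bq H$, and let $Q$ be either
\begin{enumerate}[(a)]
\item the bundle $K\times_HG$ given by a homomorphism $\varphi\colon H\to G$, or
\item the spin frame bundle of a stably associated spin vector bundle, for example $TX$ when $X$ is spin.
\end{enumerate}
If $c(Q)=0$, then $Q$ has a presentation, and every geometric string structure on $Q$, for every connection, is presented.
\end{theorem}

\begin{proof}
The fibration $K\to X\to BH$ is pulled back along $(\lambda,\rho)$ from the diagonal $BK\to BK\times BK$.
Its fibre is 2-connected and its base is simply-connected.
So the Serre spectral sequence gives $H^2(BH,\ZZ/2)\simeq H^2(X,\ZZ/2)$, and an exact sequence in integral cohomology
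\begin{equation}\label{eq:serre}
0\to H^3(BH)\to H^3(X)\to H^3(K)\xrightarrow{\ \tau\ }H^4(BH)\to H^4(X).
\end{equation}
Identifying $H^3(K)$ with the group of levels, we have $\tau(\kappa)=\pm(\rho^*\kappa-\lambda^*\kappa)$.

The Hurewicz map $\pi_3(BH)\to H_3(BH)$ is onto and $\pi_3(BH)=0$.
Therefore $H^4(BH)$ is torsion-free, and its elements are determined by their bilinear forms on $\fh$.

\smallskip
\emph{Gauged gerbes generate $H^3(X)$.}
For $\kappa\in\ker\tau$, apply Construction~\ref{constr:gauged} with $N=L=K$, $(l,r)=(\lambda,\rho)$ and $f=\id$.
By Example~\ref{ex:gauged}(1), the resulting class maps to $\kappa\in H^3(K)$.
The classes coming from $H^3(BH)$ are supplied by Example~\ref{ex:gauged}(2).
By \eqref{eq:serre} these classes generate.
In view of Lemma~\ref{lemma:all}, it remains to find one presentation.

\smallskip
\emph{Case (a).}
The class $\varphi^*\kappa_G\in H^4(BH)$ maps to $c(Q)=0$.
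By \eqref{eq:serre} there is a level $\kappa$ satisfying \eqref{eq:anomaly}.
Take $P=K$ and $j=\id$.

\smallskip
\emph{Case (b).}
Here $G=\Spin(n)$, and we may take \eqref{eq:stable} to be an oriented isometry.
Add $W_-$ to both $W_+$ and $W_-$.
Both associated bundles then have $w_2=0$.
So $w_2(W_\pm)$ vanishes in $H^2(BH,\ZZ/2)$, and $w_\pm$ lift to the spin groups.
Let $\kappa_\pm=-\tr_{W_\pm}(XY)/8\pi$ be the corresponding forms on $\fh$.
The class $\kappa_+-\kappa_-$ maps to $c(Q)=0$, so for some level $\kappa$ on $K$ we have
\begin{equation}\label{eq:kpm}
\kappa_+-\kappa_-=\rho^*\kappa-\lambda^*\kappa .
\end{equation}

Let $P=K\times_XQ$, a principal bundle for $H\times G$, and let $d=\dim W_+$.
A point of $P$ gives frames of both sides of \eqref{eq:stable}.
The matrix of the isometry in these frames is a map $e\colon P\to SO(d)$ with
\[
e(w\,(h,g))=w_+(h)^{-1}\,e(w)\,(g\oplus w_-(h)).
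\]
As $P$ is a $G$-bundle over $K$, it is simply-connected, so $e$ lifts to $\Spin(d)$.
The lift is equivariant because $H\times G$ is connected.

Now use the group $K\times\Spin(d)$ with level $\kappa\oplus\kappa_{\Spin(d)}$.
Take the homomorphisms $(\lambda,w_+)$ and $(\rho,\id_G\oplus w_-)$ from $H\times G$, the map $j(k,q)=(k,e(k,q))$, and the projection $H\times G\to G$ as $\varphi$.
Condition \eqref{eq:anomaly} for these data is \eqref{eq:kpm}.
\end{proof}

On a homogeneous space the formulas simplify.
Choose an $H$-invariant splitting $\fk=\fh\oplus\fm$, and write $\Theta=\Theta_\fh+\Theta_\fm$ on $K$.

\begin{corollary}\label{cor:homogeneous}
The bundle $Q=K\times_HG$ over $K/H$ has a string structure if and only if $\varphi^*\kappa_G$ is the restriction to $\fh$ of a level $\kappa$ on $K$.
In that case, for the connection induced by $\Theta_\fh$, there is a rigid string structure on the cover
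\[
PG\times PK\to Q,\qquad (p,c)\mapsto[\bar c,\bar p],
\]
with curving and 3-form
\begin{align*}
b&=B^G_p+B^K_c-\langle\varphi(\Theta_\fh),\Thetahat_{\bar p}\rangle_G+\langle\Theta_\fm,\Theta_\fh\rangle_\kappa,\\
R&=-\tfrac12\langle\Theta_\fm,[\Theta_\fm,\Theta_\fm]_\fh\rangle_\kappa-\tfrac16\langle\Theta_\fm,[\Theta_\fm,\Theta_\fm]\rangle_\kappa .
\end{align*}
\end{corollary}

\begin{proof}
The criterion is \eqref{eq:serre} with $\lambda$ trivial.
For the formulas, put $\cA=\Theta_\fh$ in \eqref{eq:b} and \eqref{eq:R}, so that $D_j=\Theta_\fm$ and $F_\cA=-\frac12[\Theta_\fm,\Theta_\fm]_\fh$.
\end{proof}

\begin{example}
Let $K$ be simple, with dual Coxeter number $h^\vee$, and suppose that $K/H$ is spin.
The trace form of $\fm$ is the difference of the Killing forms of $\fk$ and $\fh$, and the Killing form of $\fk$ is $-8\pi h^\vee\langle-,-\rangle$.
So $K/H$ is string exactly when the Killing form of $\fh$ is the restriction of $-8\pi t\langle-,-\rangle$ for an integer $t$.
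The level in Corollary~\ref{cor:homogeneous} is then $h^\vee-t$.

This level is $1$ for $\Spin(n+1)/\Spin(n)$ with $n\geq5$, it is $2$ for the Cayley plane, $3$ for $E_6/F_4$, $m-1$ for $SU(2m)/Sp(m)$, and $h^\vee$ for the full flag manifold.
In the first four cases $[\fm,\fm]\subset\fh$ and $\fm\perp\fh$, so $R=0$.
\end{example}

\begin{example}
The exotic 7-sphere of Gromoll and Meyer \cite{GM} is $Sp(2)\bq Sp(1)$, with $\lambda(h)=\diag(h,h)$ and $\rho(h)=\diag(h,1)$.
These have Dynkin indices $2$ and $1$.
For the tangent bundle, $\kappa_+-\kappa_-$ is the level $3-2=1$ of $Sp(1)$.
So \eqref{eq:kpm} is solved by the level $-1$ on $Sp(2)$.
\end{example}

\subsection{Arbitrary base manifolds}

Presentations do not require any symmetry of $X$.

\begin{proposition}\label{prop:E8}
Let $Q$ be a $\Spin(n)$-bundle, $5\leq n\leq16$, over a manifold $X$ of dimension at most $15$.
Then every geometric string structure on $Q$ is presented.
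\end{proposition}

\begin{proof}
We may assume that $c(Q)=0$.
The homomorphism $\rho\colon\Spin(n)\to\Spin(16)\to E_8$ has Dynkin index one, and $\pi_i(E_8)=0$ for $i\leq14$, $i\neq3$ \cite{BottSamelson}.
So the $E_8$-bundle associated to $Q$ is trivial.
A trivialisation is a map $j\colon Q\to E_8$ with $j(wg)=j(w)\rho(g)$.
This is a presentation with $P=Q$, $\varphi=\id$ and $\lambda$ trivial.

By the same vanishing, every class in $H^3(X,\ZZ)$ is pulled back from the basic gerbe of $E_8$.
Such a pullback is a gauged gerbe with trivial $H$, so Lemma~\ref{lemma:all} applies.
\end{proof}

Definition~\ref{def:presentation}, Theorem~\ref{thm:formula} and the tensor product construction in Lemma~\ref{lemma:all} apply unchanged when $G$ has level $m$.
They then produce trivialisations of $CS(Q)^{\otimes m}$.

\begin{proposition}\label{prop:power}
Let $S$ be a geometric string structure on a $\Spin(n)$-bundle $Q$ over a compact manifold $X$.
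Then $S^{\otimes m}$ is presented for some $m>0$.
\end{proposition}

\begin{proof}
Let $\psi^2$ be the Adams operation, and consider the virtual representation
\[
U=\prod_{0\leq i\leq\dim X,\ i\neq2}(\psi^2-2^i)\ \CC^n
\]
of $\Spin(n)$.
The operation $\psi^2$ multiplies $\ch_i$ by $2^i$ and trace forms by $4$.
So $U$ has dimension zero and nonzero trace form.
The Chern character of the associated virtual bundle is a multiple of $p_1(Q)$, and hence vanishes.

A positive multiple of this virtual bundle is therefore zero in K-theory.
After adding trivial summands, we obtain homomorphisms $\lambda,\rho\colon\Spin(n)\to SU(d)$ with different Dynkin indices and isomorphic associated bundles.
The isomorphism can be made special unitary by adjusting it on a trivial summand.
With the level $\pm1$ on $SU(d)$, this is a presentation at some level $m_1>0$.

The resulting trivialisation differs from $S^{\otimes m_1}$ by a class $x\in H^3(X,\ZZ)$.
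The Chern character of $K^1(X)$ is a rational isomorphism, so some multiple $m_2x$ with $m_2>0$ is pulled back from the basic gerbe of a special unitary group.
Multiply the levels of the presentation by $m_2$, and correct by this gerbe as in Lemma~\ref{lemma:all}.
This presents $S^{\otimes m_1m_2}$.
\end{proof}


\section{A string manifold with no presentation}\label{sec:nogo}

The results above might suggest that large enough groups always provide a presentation.
They do not.

\begin{theorem}\label{thm:nogo}
There is a closed $63$-connected manifold whose spin frame bundle has no presentation.
\end{theorem}

Such a manifold has a unique string structure.
We work at the prime $p=31$, chosen so that $p+1$ exceeds the degrees of the basic invariant polynomials of all the exceptional groups.
Let
\[
C=S^{64}\cup_{\alpha_1}e^{124},
\]
where $\alpha_1$ is an element of order $p$ in the stable stem $2p-3=59$.
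The Steenrod operation
\[
\mathcal P^1\colon H^{64}(C,\ZZ/p)\to H^{124}(C,\ZZ/p)
\]
is then an isomorphism.

For a virtual complex bundle $\xi$ on $C$, let $s(\xi)\in\ZZ$ be the sum of the $32$nd powers of its Chern roots, evaluated on $S^{64}$.
Thus $s(\xi)=32!\,\ch_{32}(\xi)[S^{64}]$.

\begin{lemma}\label{lemma:psquare}
Let $P\to C$ be a principal bundle for a compact connected group $H$.
Let $U$ be a virtual complex representation of $H$ whose trace form vanishes.
Then $p^2$ divides $s(P\times_HU)$.
\end{lemma}

\begin{proof}
As $C$ is 2-connected, $P$ is induced from a bundle for the simply-connected cover of the derived group of $H$.
So we may assume that $H$ is a product of simple simply-connected groups.
Products of classes of positive degree vanish on $S^{64}$.
Hence $s(P\times_HU)$ is the sum of the corresponding numbers for the restrictions of $U$ to the simple factors.
Each restriction has zero trace form, so we may assume that $H$ is simple.

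If $H$ is exceptional, then $H^*(BH,\mathbb Q)$ is generated in degrees at most $60$, and $s(P\times_HU)=0$.

Suppose that $H$ is $SU(m)$, $Sp(m)$ or $\Spin(m)$, with maximal torus $T$.
Let $U$ have weights $w\in H^2(BT,\ZZ)$ with multiplicities $n_w$.
By hypothesis $\sum n_ww^2=0$.
Applying $\mathcal P^1$ gives
\[
2\sum n_ww^{p+1}\equiv0\pmod p\qquad\text{in }H^{64}(BT,\ZZ).
\]
The ring $H^*(BH,\ZZ_{(p)})$ is polynomial on Chern classes of the defining representation, together with the Euler class when $H=\Spin(2m')$.
By the Leray--Hirsch theorem, $H^*(BT,\ZZ_{(p)})$ is free over it on a basis containing $1$.
Therefore
\[
\sum n_ww^{32}=p\,y\qquad\text{for some } y\in H^{64}(BH,\ZZ_{(p)}).
\]

It remains to show that every such $y$ evaluates on $S^{64}$ to a multiple of $p$.
Decomposable classes evaluate to zero.
The Chern class $c_{32}$ of any bundle on $S^{64}$ is divisible by $31!$, by Bott's integrality theorem.
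The only other generator that can occur in this degree is the Euler class $e=x_1\cdots x_{32}$ of $\Spin(64)$.
It satisfies
\[
\mathcal P^1e=e\cdot\sum_ix_i^{30}.
\]
The right side pulls back to zero on $C$, because $H^{60}(C,\ZZ/p)=0$.
Since $\mathcal P^1$ is injective on $H^{64}(C,\ZZ/p)$, the class $e$ pulls back to zero modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
The Bott generator of $\widetilde K(S^{64})$ extends to a complex bundle $\xi$ on $C$, since $\pi_{123}(BU)=0$.
We have $s(\xi)=s(\bar\xi)=\pm32!$.

Thicken $C$ to a compact smooth regular neighbourhood in a Euclidean space of large dimension.
Let $\Delta$ be the disc bundle of $\xi$ over this neighbourhood, and let $M=\partial(\Delta\times[0,1])$, with corners smoothed.
By general position, $M$ is $63$-connected.
There is a map $C\simeq\Delta\times\{0\}\subset M$, along which $TM\otimes\CC$ pulls back stably to $\xi\oplus\bar\xi$.

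Suppose that the spin frame bundle of $M$ has a presentation, and let $n=\dim M$.
Every simple simply-connected compact group has a complex representation whose Dynkin index divides $60$.
Indeed the index can be taken to be $1$ for $SU$ and $Sp$, $2$ for $\Spin$ and $G_2$, $6$ for $F_4$ and $E_6$, $12$ for $E_7$ and $60$ for $E_8$.
So $K$ has a virtual representation $W$ of Dynkin index $60\kappa$.

The representation $\CC^n$ of $\Spin(n)$ has index $2$.
By \eqref{eq:anomaly}, the virtual representation
\[
U=30\,\varphi^*\CC^n+\lambda^*W-\rho^*W
\]
of $H$ has zero trace form.
The map $j$ is an isomorphism between the $K$-bundles associated to $P$ by $\lambda$ and by $\rho$.
So $P\times_HU=30\,(TM\otimes\CC)$ in K-theory.
Pulling back to $C$, we find
\[
s(P\times_HU)=\pm60\cdot32!.
\]
This is not divisible by $31^2$, contradicting Lemma~\ref{lemma:psquare}.
\end{proof}

\begin{remark}
The same proof shows that any exponent $m$ in Proposition~\ref{prop:power} is divisible by $31$ for this manifold.
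Allowing $H$ to be disconnected would make no difference, as $C$ is simply-connected.
\end{remark}


\appendix

\section{Table of differential forms}\label{app:table}

\renewcommand{\arraystretch}{1.4}
\noindent\begin{tabular}{p{0.24\linewidth}p{0.5\linewidth}p{0.17\linewidth}}
Form & Role & Defined in\\
\hline
$B\in\Omega^2(PL)$ & curving of $E_L$ & \S1.1\\
$\alpha\in\Omega^1(PL^2)$ & defect of $\nabla$ under the group product & \S1.1\\
$\varpi\in\Omega^2(L^2)$ & boundary term in the product rule for $B$ & \S1.1\\
$T(A,\zeta)$ & relative Chern--Simons form & \S1.1\\
$\beta_A\in\Omega^2(Q\times PG)$ & curving of $CS(Q)$ & \S1.2\\
$D$, $D_j$ & covariant derivatives of $f$ and $j$ & \S2.2, \S3.1\\
$\nabla_\cF\in\Omega^1(\cF)$ & connection on the gauged gerbe & \eqref{eq:nablaF}\\
$b\in\Omega^2(Z)$ & curving of the gauged gerbe & \eqref{eq:b}\\
$a\in\Omega^1(Z\times PG)$ & connection on the action of $E_G$ & Theorem~\ref{thm:formula}\\
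$R\in\Omega^3(X)$ & primitive of $-\langle F_A,F_A\rangle$ & \eqref{eq:R}\\
\hline
\end{tabular}

\end{document}
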